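\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\Tk}{\mathcal T_k}
\newcommand{\Gm}{\Gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\sm}{\setminus}
\newcommand{\xs}{x^{\ast}}
\newcommand{\xb}{\bar x}
\newcommand{\gb}{\bar g}
\newcommand{\al}{\alpha}
\newcommand{\au}{\underline{\alpha}}
\newcommand{\ao}{\overline{\alpha}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill$\Box$\par\medskip}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the recovery conditions\\ for tree-based compressed sensing}
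\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cartis and Thompson~\cite{tree} determined how many Gaussian measurements suffice for Iterative Tree Projection (ITP) to recover a signal supported on a rooted tree with $k$ nodes. For binary trees, and a signal independent of the measurement matrix, their condition is $n\geq 50k$. We give a short, self-contained proof of their theorem, with the same thresholds and stepsizes, for every tree order, with or without noise, and for both constant and normalised stepsizes. The original proof draws on a bound for the density of the largest Wishart eigenvalue and on large deviations of the $F$ distribution. We obtain the same exponents by testing a matrix along one random direction and estimating the area of a spherical cap. We also test the stable point condition along one direction, which reduces it to a linear inequality for the norm of the missed part of the signal. The argument applies at finite problem sizes, gives a smaller stability factor, and yields the worst-case theorem of~\cite{tree} as well.
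\end{abstract}

\section{Introduction}

Compressed sensing seeks to reconstruct a vector $\xs\in\RR^N$ with at most $k$ nonzero entries from $n<N$ measurements $b=A\xs+e$. When $\xs$ consists of wavelet coefficients, a common model is that its support is a rooted subtree of the wavelet tree. The number of such supports is at most exponential in $k$, whatever the value of $N$. Blumensath and Davies~\cite{union} and Baraniuk, Cevher, Duarte and Hegde~\cite{model} used this to show that $n=\mathcal O(k)$ measurements are enough. One algorithm which achieves this is gradient projection onto the tree model, known as Iterative Tree Projection (ITP).

Cartis and Thompson~\cite{tree} made the constant explicit in two ways. Their worst-case analysis adapts an argument of Foucart~\cite{HTP} based on the Restricted Isometry Property (RIP). Their main result assumes that $\xs$ is independent of $A$, and gives considerably better constants. It uses the \textit{stable point} method, which they had developed for Iterative Hard Thresholding in~\cite{stable}: the iterates converge to a generalized fixed point, and every such point is close to $\xs$. We know of no other proof of this result. We keep the two-stage strategy, and replace the probabilistic analysis which accounts for most of its length.

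Our contributions are the following.

\medskip
{\bf 1)\, We derive the matrix tail bounds from one elementary inequality.}\quad The thresholds in~\cite{tree} come from Edelman's bounds on the densities of extreme Wishart eigenvalues~\cite{edelman,sharp}, and from distributional and large deviations results involving the $F$ distribution~\cite{stable}. We show that all three exponents follow by comparing $\|M\|$ with $\|M\theta\|$ for a random unit vector $\theta$. Sankar, Spielman and Teng~\cite[Section 3]{SST} used this comparison, with $\theta$ at a typical angle to the leading singular vector, to bound the inverse of a square Gaussian matrix. We take the angle to be small, and accept an exponential cost. Random directions also underlie the large deviation principles of Guionnet and Husson~\cite{GH}.

\medskip
{\bf 2)\, We reduce the stable point condition to a scalar inequality.}\quad We pair the gradient with the missed part of the signal before separating signal from noise, and in the least-squares error we do not separate them at all. Three estimates on each support then bound both the missed part and the total error. No partition of the supports is needed, and one argument covers both stepsize schemes.

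\medskip
{\bf 3)\, We obtain the asymptotic results from explicit finite bounds.}\quad The proof gives a failure probability for each $(k,n)$, and a stability factor strictly below that of~\cite{tree}.

\medskip
{\bf Outline of the paper.}\quad Section~\ref{problem} specifies the problem and the algorithms. The results are stated in Section~\ref{results} and discussed in Section~\ref{discussion}. The main theorem is proved in Appendix~\ref{stable_proofs}, using tail bounds proved in Appendix~\ref{large_dev}. Appendix~\ref{RIP_proofs} treats the worst-case theorem. The proofs invoke no result from the papers cited.

\section{Problem and algorithms}\label{problem}

\subsection{Problem statement}

The indices $1,\ldots,N$ are the nodes of a rooted tree in which each node has at most $d$ children, where $d\geq2$ is fixed. Let $\Tk$ be the family of connected sets of $k$ nodes containing the root. A vector is \textit{$k$-tree sparse} if its support lies in a member of $\Tk$. We wish to recover such a vector $\xs$ from
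$$b=A\xs+e\in\RR^n,\qquad 1\le k\le n\le N.$$

\begin{ass}\label{gauss}
The entries of $A$ are independent $\mN(0,1/n)$ variables.
\end{ass}

\begin{ass}\label{indep}
$A$, $\xs$ and $e$ are independent, and $e\sim\mN(0,\sigma^2I/n)$ for some $\sigma\geq0$.
\end{ass}

\noindent{\bf Notation.} We use $\|\cdot\|$ for the Euclidean norm and the associated operator norm. The columns of $A$ indexed by $\Gm$ form the matrix $A_\Gm$. The restriction of $x$ to $\Gm$ is $x_\Gm$, extended by zeros where the context requires. If $B$ has full column rank, then $B^\dag=(B^\top B)^{-1}B^\top$.

\subsection{The algorithm and its stepsize schemes}

Let $\mP_k(y):=y_\Gm$, where $\Gm\in\Tk$ maximizes $\|y_\Gm\|$ and ties are broken arbitrarily. This is a nearest $k$-tree sparse vector to $y$. Starting from $x^0=0$, the iteration is
\begin{equation}\label{iteration}
x^{m+1}:=\mP_k(x^m+\al^mg^m),\qquad g^m:=A^\top(b-Ax^m).
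\end{equation}

\noindent{\bf ITP} takes a constant stepsize $\al^m=\al>0$.

\medskip
\noindent{\bf Normalised ITP (NITP)}~\cite{normalized,tree} has parameters $c\in(0,1)$ and $\kappa>1/(1-c)$. With $J=\supp(x^m)$, it first tries the exact linesearch stepsize $\al^m=\|g^m_J\|^2/\|Ag^m_J\|^2$, and accepts it if the candidate $x^{m+1}$ has support $J$. Otherwise, it divides $\al^m$ by $\kappa(1-c)$ and recomputes the candidate as many times as are needed to achieve
\begin{equation}\label{accept}
\al^m\|A(x^{m+1}-x^m)\|^2<(1-c)\|x^{m+1}-x^m\|^2.
\end{equation}
Two degenerate cases need a convention. If $g_J^m=0$, as happens at $m=0$, any nonzero $k$-tree sparse vector may take its place in the quotient. A candidate equal to $x^m$ is always accepted.

\section{Recovery results}\label{results}

\subsection{Tail bounds}

Write $H(r):=-r\ln r-(1-r)\ln(1-r)$ and $h:=d\,H(1/d)$.

\begin{lem}[\textbf{Number of supports}]\label{count}
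We have $|\Tk|\le\exp(hk)$.
\end{lem}

\begin{defn}[\textbf{Tail bound functions~\cite{tree}}]\label{functions}
For $r\in(0,1)$ and $y,q>0$, put
\begin{align*}
I_q(y)&:=\tfrac12\left[y-q-q\ln(y/q)\right],\\
\psi_{\max}(y,r)&:=\tfrac12\left[(1+r)\ln y+1+r-r\ln r-y\right],\\
\psi_{\min}(y,r)&:=H(r)+\tfrac12\left[(1-r)\ln y+1-r+r\ln r-y\right],\\
\psi_F(y,r)&:=\tfrac12\left[H(r)+r\ln y-\ln(1+y)\right].
\end{align*}
Define positive functions $U,L,F,R,S,T$ of $r$ by
$$\begin{array}{ll@{\qquad\qquad}ll}
\psi_{\max}(U,r)=-hr,&U>1+r;&I_{1-r}(R)=hr,&R<1-r;\\[2pt]
\psi_{\min}(L,r)=-hr,&L<1-r;&I_{1-r}(S)=hr,&S>1-r;\\[2pt]
\psi_F(F,r)=-hr,&F>r/(1-r);&I_r(T)=hr,&T>r.
\end{array}$$
\end{defn}

On the indicated interval, each left-hand side has nonzero derivative in the unknown and crosses the required value. The six functions are therefore well defined and smooth. In the notation of~\cite{tree}, $U=1+\mathcal{TU}(r)$, $L=1-\mathcal{TL}(r)$, $F=\mathcal{TIF}(r)$, and
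$$R=(1-r)[1-\mathcal{TIL}(r,1-r)],\qquad S=(1-r)[1+\mathcal{TIU}(r,1-r)],\qquad T=r[1+\mathcal{TIU}(r,r)].$$
We need $S$ and $T$ only to state the stability factor of~\cite{tree}, and $L$ only for the worst-case theorem.

\begin{lem}[\textbf{Gaussian tail bounds}]\label{tails}
Let $r\in(0,1)$, $1\le s\le rn$ and $p:=\exp(-hrn)$. Let the entries of $B\in\RR^{n\times s}$ and $u\in\RR^n$ be independent $\mN(0,1/n)$ variables. Then
\begin{align}
\PP\{\|B\|^2\geq U(r)\}&\le sp,\label{tailU}\\
\PP\{\|B^\dag u\|^2\geq F(r)\}&\le 2sp,\label{tailF}\\
\PP\{\|(I-BB^\dag)u\|^2\le R(r)\}&\le p,\label{tailR}\\
\PP\{\lambda_{\min}(B^\top B)\le L(r)\}&\le sp.\label{tailL}
\end{align}
\end{lem}

Both lemmas are proved in Appendix~\ref{large_dev}.

\subsection{Results from the stable point analysis}

Put $\au(r):=\al$ for ITP and $\au(r):=1/[\kappa U(2r)]$ for NITP. The recovery condition at $r\in(0,1/2)$ is
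\begin{equation}\label{condition}
\frac{\sqrt{F(r)}}{R(r)}<\au(r)<\frac1{U(2r)}.
\end{equation}
For ITP this is the stepsize interval of~\cite{tree}. For NITP the second inequality is automatic. The threshold $\hat\rho^{NITP_\kappa}_{SP}$ of~\cite{tree} is the unique $r$ at which the first becomes an equality. The first inequality holds for all smaller $r$ by continuity, since $F\to0$ and $R,U\to1$ as $r\to0$.

\begin{defn}[\textbf{Stability factors}]
When (\ref{condition}) holds, define the following, with all functions evaluated at $r$:
\begin{align*}
a&:=\frac{\sqrt F+\au\sqrt{ST}}{\au R-\sqrt F},&\xi(r)&:=\sqrt{F(1+a)^2+a^2},\\
a_0&:=\frac{\sqrt F+\au\sqrt{2hrR}}{\au R-\sqrt F},&\xi_0(r)&:=\sqrt{F(1+a_0^2)+a_0^2}.
\end{align*}
\end{defn}

The factor $\xi$ is the one in~\cite{tree}. The next statement is the main result of that paper. It combines Theorems 4.11 and 4.15 and Corollaries 4.12 and 4.16 of the arXiv version.

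\begin{thm}[\textbf{Stable point recovery for ITP and NITP}]\label{main}
Let Assumptions~\ref{gauss} and~\ref{indep} hold. Let $n\to\infty$ with $k/n\to\rho\in(0,1/2)$, and suppose that (\ref{condition}) holds at $r=\rho$. Then, outside an event of probability exponentially small in $n$, the iterates converge to a point $\xb$ with
$$\|\xb-\xs\|\le\xi(\rho)\,\sigma.$$
In particular, they converge to $\xs$ when $\sigma=0$.
\end{thm}

We deduce it from a finite version.

\begin{thm}[\textbf{Recovery at finite problem sizes}]\label{finite}
Let Assumptions~\ref{gauss} and~\ref{indep} hold. Suppose that $r\in(0,1/2)$ satisfies (\ref{condition}) and that $k\le rn$. Then, with probability at least $1-(4k+2)\exp[-h(rn-k)]$, the iterates converge to a point $\xb$ with $\|\xb-\xs\|\le\xi_0(r)\,\sigma$.
\end{thm}

\begin{pf}[Proofs]
See Appendix~\ref{stable_proofs}.
\end{pf}

\subsection{Results from the RIP analysis}

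Put $\ao(r):=\al$ for ITP and $\ao(r):=1/L(r)$ for NITP. For $r\in(0,1/3)$, define
$$\mu(r):=\sqrt3\,\max\{\ao(r)U(3r)-1,\;1-\au(r)L(3r)\}.$$

\begin{thm}[\textbf{Worst-case recovery for ITP and NITP}]\label{worst}
The function $\mu$ is strictly increasing. Let Assumption~\ref{gauss} hold, and suppose that $\mu(r)<1$ and $k\le rn$. Then, with probability at least $1-12k\exp[-h(rn-k)]$,
$$\|x^m-\xs\|\le\mu(r)^m\|\xs\|+\frac{\ao(r)\sqrt{3U(2r)}}{1-\mu(r)}\,\|e\|$$
simultaneously for all $k$-tree sparse $\xs$, all $e$ and all $m\geq0$.
\end{thm}

\begin{pf}
See Appendix~\ref{RIP_proofs}.
\end{pf}

Taking $r=(1+\epsilon)\rho$ gives~\cite[Theorem 3.8 and Corollary 3.9]{tree}.

\section{Discussion of the results}\label{discussion}

{\bf Binary trees.}\quad When $d=2$ we have $h=\ln4$. The following bounds can be checked by substitution in Definition~\ref{functions}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
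\hline
$r$&$F(r)$&$R(r)$&$U(2r)$&$F(r)^{1/2}/R(r)$\\
\hline
$1/50$&$<0.117$&$>0.686$&$<2.002$&$<0.4987$\\
$1/55$&$<0.1057$&$>0.699$&$<1.95$&$<0.4652$\\
\hline
\end{tabular}
\end{center}
Thus (\ref{condition}) holds at $r=1/50$ for ITP with $\al=0.499$, and at $r=1/55$ for NITP with $\kappa=1.1$. It continues to hold for slightly larger $r$. Theorem~\ref{finite} therefore gives the conditions $n\geq50k$ and $n\geq55k$ of~\cite{tree}.

These constants leave little room. The usual concentration bound for $\|B\|$ would replace $U(r)$ by $(1+\sqrt r+\sqrt{2hr})^2$, which is about $2.35$ at $r=2/50$. The stepsize interval for $n=50k$ would then be empty.

\medskip
\noindent{\bf Comparison with prior work.}\quad The deterministic step, Lemma~\ref{converge}, is due to Cartis and Thompson~\cite{stable,tree}, and we only shorten its proof. Their probabilistic analysis splits the stable point condition into four norms, which are controlled by five $\chi^2$ and $F$ variables~\cite[Lemma 4.4]{stable}. It bounds these by~\cite[Lemmas A.2 and A.5]{stable}, and bounds the RIP constant through Edelman's density estimate~\cite[Lemmas 2.4 and 2.5]{sharp}. It then divides the supports into two classes, excludes stable points on one class, and estimates the error on the other. This last part is carried out for ITP and again for NITP.

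Here the distributional input is the Laplace transform of $\chi^2$ and the scalar Gaussian tail bound. The matrix estimates come from Lemma~\ref{direction}, and the analysis of the two classes is replaced by the chain of inequalities (\ref{chain}).

\section{Concluding remarks}

Trees enter the argument only through Lemma~\ref{count}. For any fixed $h>0$, all three theorems therefore hold for every family of at most $\exp(hk)$ supports of size $k$. The proof does use exact projections, and it says nothing about the approximate projections whose analysis is proposed in~\cite{tree}.

\appendix

\section{Proofs of the stable point results}\label{stable_proofs}

We first identify the limit of the iterates for a fixed matrix, and then bound its error when the matrix is Gaussian.

\subsection{Deterministic matrices}

\begin{lem}[\textbf{Convergence to a stable point}]\label{converge}
Suppose that $\lambda_{\min}(A_\Gm^\top A_\Gm)\geq\ell>0$ and $\|A_{\Gm\cup\Gm'}\|^2\le U$ for all $\Gm,\Gm'\in\Tk$. Then the stepsizes of NITP satisfy
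\begin{equation}\label{steps}
1/(\kappa U)\le\al^m\le1/\ell.
\end{equation}
Put $\au=1/(\kappa U)$ for NITP. For ITP, assume $\al U<1$ and put $\au=\al$. In either case, the iterates converge to a point $\xb$ supported in some $\Gm\in\Tk$, and $\gb:=A^\top(b-A\xb)$ satisfies
\begin{equation}\label{stable}
\gb_\Gm=0,\qquad\au\,\|\gb_{\Lm\sm\Gm}\|\le\|\xb_{\Gm\sm\Lm}\|\quad\mbox{for all }\Lm\in\Tk.
\end{equation}
\end{lem}

\begin{pf}
The first trial stepsize of NITP lies in $[1/U,1/\ell]$. By (\ref{accept}), a rejected stepsize is at least $(1-c)/U$, so its successor is at least $1/(\kappa U)$. Hence backtracking terminates and (\ref{steps}) holds.

Write $\Delta=x^{m+1}-x^m$. Since $x^{m+1}$ is at least as close as $x^m$ to $x^m+\al^mg^m$, we have $2\al^m\ip{g^m}{\Delta}\geq\|\Delta\|^2$. Setting $c:=1-\al U$ in the case of ITP, we claim that
\begin{equation}\label{descent}
\al^m\left(\|b-Ax^m\|^2-\|b-Ax^{m+1}\|^2\right)=2\al^m\ip{g^m}{\Delta}-\al^m\|A\Delta\|^2\geq c\|\Delta\|^2.
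\end{equation}
This is immediate when $\al^m\|A\Delta\|^2\le(1-c)\|\Delta\|^2$. The only other case is an exact linesearch step with unchanged support $J$. There $\Delta=\al^mg^m_J$, so $\al^m\ip{g^m}{\Delta}=\|\Delta\|^2=\al^m\|A\Delta\|^2$ and (\ref{descent}) again holds. The stepsizes are bounded, so summing gives $x^{m+1}-x^m\to0$. The iterates are also bounded, because $\sqrt\ell\,\|x^m\|\le\|Ax^m\|\le2\|b\|$.

Let $\xb$ be a cluster point. Choose a subsequence on which $x^m\to\xb$, $\al^m\to\al'\geq\au$, and the projection in (\ref{iteration}) always selects the same $\Gm$. In the limit, $y:=\xb+\al'\gb$ satisfies $\xb=y_\Gm$ and $\|y_\Lm\|\le\|y_\Gm\|$ for all $\Lm\in\Tk$. The equation gives $\supp(\xb)\subseteq\Gm$ and $\gb_\Gm=0$. The inequality gives the rest of (\ref{stable}) once the entries in $\Lm\cap\Gm$ are cancelled.

In particular $\xb_\Gm=A_\Gm^\dag b$, so there are finitely many cluster points. The sequence eventually stays in the union of small, separated neighbourhoods of them. Its steps tend to zero, so it eventually stays in just one. Hence it converges.
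\end{pf}

\subsection{Gaussian matrices}

\begin{pf}[Proof of Theorem~\ref{finite}]
Condition on $\xs$ and fix $\Lm\in\Tk$ containing its support. Evaluate $F$, $R$ and $\au$ at $r$, and let $p=\exp(-hrn)$. Almost surely every $A_\Gm$ with $\Gm\in\Tk$ has full column rank. For each such $\Gm$, put
$$t:=\|\xs_{\Lm\sm\Gm}\|,\qquad v:=A\xs_{\Lm\sm\Gm}+e,\qquad Q:=I-A_\Gm A_\Gm^\dag.$$
The vector $v\sim\mN(0,(t^2+\sigma^2)I/n)$ is independent of $A_\Gm$. By (\ref{tailF}), except with probability at most $2kp$,
\begin{equation}\label{event1}
\|A_\Gm^\dag v\|^2\le F\,(t^2+\sigma^2).
\end{equation}
If $t>0$, let $\theta:=\xs_{\Lm\sm\Gm}/t$ and $u:=A\theta$. Then $v=tu+e$, and $u\sim\mN(0,I/n)$ is independent of $A_\Gm$. Given $A$, the variable $\ip{Qu}{e}$ is $\mN(0,\sigma^2\|Qu\|^2/n)$. By (\ref{tailR}) and the Gaussian tail bound, except with probability at most $2p$,
\begin{equation}\label{event2}
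\|Qu\|^2\geq R\qquad\mbox{and}\qquad\ip{Qu}{e}\geq-\sigma\sqrt{2hr}\,\|Qu\|.
\end{equation}
Finally, for each pair $\Gm,\Gm'\in\Tk$, (\ref{tailU}) at $2r$ gives $\|A_{\Gm\cup\Gm'}\|^2\le U(2r)$ except with probability at most $2kp^2$. Lemma~\ref{count} gives $|\Tk|p\le\exp[-h(rn-k)]\le1$. All these inequalities therefore hold together, except with probability at most
$$(2k+2)|\Tk|p+2k(|\Tk|p)^2\le(4k+2)\exp[-h(rn-k)].$$

Assume that they hold. Lemma~\ref{converge}, with $U=U(2r)$, gives a limit $\xb$ and a support $\Gm$ satisfying (\ref{stable}). Since $b=A_\Gm\xs_\Gm+v$ and $\gb_\Gm=0$,
\begin{equation}\label{leastsq}
(\xb-\xs)_\Gm=A_\Gm^\dag v,\qquad b-A\xb=Qv.
\end{equation}
We claim that $t\le a_0\sigma$. Put $t_0:=\sigma\sqrt{2hr/R}$. As $t_0\le a_0\sigma$, we may suppose that $t>t_0$. Then (\ref{event2}) gives
$$\ip{\theta}{\gb}=\ip{u}{Qv}=t\|Qu\|^2+\ip{Qu}{e}\geq(t-t_0)\|Qu\|^2\geq R\,(t-t_0).$$
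Now $\theta$ is a unit vector supported in $\Lm\sm\Gm$, and $\xs$ vanishes on $\Gm\sm\Lm$. Using (\ref{stable}), (\ref{leastsq}) and (\ref{event1}) in turn,
\begin{equation}\label{chain}
\au R\,(t-t_0)\le\au\ip{\theta}{\gb}\le\|\xb_{\Gm\sm\Lm}\|\le\|A_\Gm^\dag v\|\le\sqrt F\,(t+\sigma).
\end{equation}
Since $\au R>\sqrt F$, this rearranges to $t\le a_0\sigma$. Consequently
$$\|\xb-\xs\|^2=\|A_\Gm^\dag v\|^2+t^2\le F(t^2+\sigma^2)+t^2\le\xi_0(r)^2\sigma^2,$$
as required.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Definition~\ref{functions} gives $R<S$ and $2hr=T-r-r\ln(T/r)<T$. Hence $a_0<a$ and $\xi_0(\rho)<\xi(\rho)$. By continuity, there is a fixed $r\in(\rho,1/2)$ which satisfies (\ref{condition}) and $\xi_0(r)\le\xi(\rho)$. For large $n$ we have $rn-k\geq(r-\rho)n/2$, so Theorem~\ref{finite} applies and its failure probability is exponentially small in $n$.
\end{pf}

\section{Proof of the worst-case result}\label{RIP_proofs}

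The contraction step below is Foucart's~\cite{HTP}, as adapted to trees in~\cite{tree}.

\begin{pf}[Proof of Theorem~\ref{worst}]
The $r$-derivatives of $\psi_{\max}(y,r)+hr$ and $\psi_{\min}(y,r)+hr$ are $\frac12\ln(y/r)+h$ and $\frac12\ln[(1-r)^2/(ry)]+h$. They are positive at $y=U(r)$ and $y=L(r)$ respectively, because $U(r)>r$ and $L(r)<(1-r)^2$ (see the proof of (\ref{tailL}) below). Implicit differentiation shows that $U$ strictly increases and $L$ strictly decreases. Hence $\mu$ strictly increases.

For $j=1,2,3$, apply (\ref{tailU}) and (\ref{tailL}) at $jr$ to every union $\Omega$ of $j$ members of $\Tk$. Except with probability at most $\sum_{j=1}^32jk\,(|\Tk|p)^j\le12k\exp[-h(rn-k)]$, the spectrum of each such $A_\Omega^\top A_\Omega$ lies in $[L(jr),U(jr)]$. On this event, (\ref{steps}) gives $\au(r)\le\al^m\le\ao(r)$.

Let $\Lm,\Gm'\in\Tk$ contain the supports of $\xs$ and $x^m$. Put $y=x^m+\al^mg^m$, let $\Gm$ be the support selected by $\mP_k(y)$, and set
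$$w:=y-\xs=(I-\al^mA^\top A)(x^m-\xs)+\al^mA^\top e.$$
Since $\|y_{\Lm\sm\Gm}\|\le\|y_{\Gm\sm\Lm}\|=\|w_{\Gm\sm\Lm}\|$, we have $\|\xs_{\Lm\sm\Gm}\|\le\|w_{\Gm\sm\Lm}\|+\|w_{\Lm\sm\Gm}\|\le\sqrt2\,\|w_{\Lm\cup\Gm}\|$. Therefore
$$\|x^{m+1}-\xs\|^2=\|w_\Gm\|^2+\|\xs_{\Lm\sm\Gm}\|^2\le3\|w_{\Lm\cup\Gm}\|^2.$$
With $\Omega=\Lm\cup\Gm\cup\Gm'$, it follows that
\begin{align*}
\|x^{m+1}-\xs\|&\le\sqrt3\,\|I-\al^mA_\Omega^\top A_\Omega\|\,\|x^m-\xs\|+\sqrt3\,\al^m\|A_{\Lm\cup\Gm}\|\,\|e\|\\
&\le\mu(r)\|x^m-\xs\|+\ao(r)\sqrt{3U(2r)}\,\|e\|.
\end{align*}
Iterating from $x^0=0$ completes the proof.
\end{pf}

\section{Counting and large deviations bounds}\label{large_dev}

We count supports by the standard percolation argument for lattice animals; see Kesten~\cite{kesten}.

\begin{pf}[Proof of Lemma~\ref{count}]
Mark the root, and mark every other node independently with probability $1/d$. A set $\Gm\in\Tk$ has at most $(d-1)k+1$ children outside itself. It is therefore the marked component of the root with probability at least
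$$d^{-(k-1)}(1-1/d)^{(d-1)k+1}=(d-1)\exp(-hk)\geq\exp(-hk).$$
These events are disjoint, so there are at most $\exp(hk)$ of them.
\end{pf}

The next lemma is the averaging argument of~\cite{SST}, applied with a cap of arbitrary size.

\begin{lem}[\textbf{Testing along one direction}]\label{direction}
Let $M$ be any random matrix with $s$ columns. For $y>0$ and $\delta\in(0,1)$,
$$\PP\{\|M\|^2\geq y\}\le s\,\delta^{-s/2}\sup_{\|\theta\|=1}\PP\{\|M\theta\|^2\geq(1-\delta)y\}.$$
\end{lem}

\begin{pf}
Draw $\theta$ uniformly from the unit sphere, independently of $M$. If $z$ is a leading right singular vector of $M$, then $\|M\theta\|^2\geq\|M\|^2\ip z\theta^2$. It suffices to show that $\ip z\theta^2\geq1-\delta$ with probability at least $\delta^{s/2}/s$ for each fixed unit vector $z$. This is clear if $s=1$. Otherwise the event consists of two caps, each of which projects onto a ball of radius $\sqrt\delta$ in $z^\perp$. Writing $\omega_s$ for the volume of the unit ball in $\RR^s$, its probability is at least $2\omega_{s-1}\delta^{(s-1)/2}/(s\omega_s)$. Finally $\omega_s\le2\omega_{s-1}$, since the ball fits in a cylinder of height $2$.
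\end{pf}

\begin{pf}[Proof of Lemma~\ref{tails}]
We start with two scalar facts. First, if $X\sim\chi^2_l/n$, then
\begin{equation}\label{laplace}
\EE\exp(-\beta nX/2)=(1+\beta)^{-l/2}\qquad\mbox{for }\beta>-1.
\end{equation}
Markov's inequality, with $1+\beta=q/y$, gives
\begin{align}
\PP\{X\geq y\}&\le\exp[-nI_q(y)]\qquad\mbox{if }l\le qn\mbox{ and }y\geq q,\label{upper}\\
\PP\{X\le y\}&\le\exp[-nI_q(y)]\qquad\mbox{if }l\geq qn\mbox{ and }0<y\le q.\label{lower}
\end{align}
Since $\|(I-BB^\dag)u\|^2\sim\chi^2_{n-s}/n$, (\ref{lower}) with $q=1-r$ already proves (\ref{tailR}).

Second, for each fixed unit vector $\theta\in\RR^s$,
\begin{equation}\label{row}
Y:=\|\theta^\top B^\dag\|^{-2}\sim\chi^2_{n-s+1}/n.
\end{equation}
Indeed, by rotation invariance we may take $\theta$ to be the first coordinate vector. The first row of $B^\dag$ is $w^\top/\|w\|^2$, where $w$ is the component of the first column of $B$ orthogonal to the other $s-1$ columns. Thus $Y=\|w\|^2$, which has the stated law.

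We now apply Lemma~\ref{direction} three times, using $\delta^{-s/2}\le\delta^{-rn/2}$.

\medskip
\noindent\textit{Proof of (\ref{tailU}).} Take $M=B$, $y=U$ and $\delta=r/U$, so that $(1-\delta)y=U-r>1$. Since $\|B\theta\|^2\sim\chi^2_n/n$, (\ref{upper}) bounds the probability by $s\exp(nE)$, where
$$E=\tfrac r2\ln(U/r)-I_1(U-r)=\psi_{\max}(U,r)+\tfrac12\ln(1-r/U)\le-hr.$$

\noindent\textit{Proof of (\ref{tailF}).} Take the row vector $M=(B^\dag u)^\top$. Given $B$, the scalar $M\theta$ is $\mN(0,1/(nY))$. The Gaussian tail bound, (\ref{row}) and (\ref{laplace}) give, for $\beta>0$,
$$\PP\{(M\theta)^2\geq\beta\}\le2\,\EE\exp(-\beta nY/2)\le2(1+\beta)^{-(1-r)n/2}.$$
Choose $y=F$ and $\delta=r(1+F)/F$, which is less than $1$ because $F>r/(1-r)$. For $\beta=(1-\delta)F$ we have $1+\beta=(1-r)(1+F)$. The probability is therefore at most $2s\exp(nE)$, where
$$E=-\tfrac r2\ln\left[r(1+F)/F\right]-\tfrac{1-r}2\ln\left[(1-r)(1+F)\right]=\psi_F(F,r)=-hr.$$

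\noindent\textit{Proof of (\ref{tailL}).} The function $\psi_{\min}(\cdot,r)$ increases on $(0,1-r)$, and its value at $(1-r)^2$ is $\frac r2(1-r-\ln r)>0$. Hence $L<(1-r)^2$. Take $M=(B^\dag)^\top$, so that $\|M\|^{-2}=\lambda_{\min}(B^\top B)$, with $y=1/L$ and $\delta=r$. The event $\|M\theta\|^2\geq(1-\delta)y$ is $Y\le L/(1-r)$. By (\ref{row}) and (\ref{lower}), the probability is at most $s\exp(nE)$, where
$$E=-\tfrac r2\ln r-I_{1-r}\!\left(\frac L{1-r}\right)=\psi_{\min}(L,r)-\frac{rL}{2(1-r)}\le-hr.$$
This proves the lemma.
\end{pf}

\end{document}
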